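\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\FF}{\mathbb F}

\begin{document}

\begin{center}
{\Large\bf Complete Integrability of the Discrete Nonlinear Schr\"odinger and Toda Equations on Grassmann Algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Grahovski and Mikhailov found Grassmann versions of the difference NLS and Toda equations, together with their Lax pairs. We prove that the periodic and quasi-periodic reductions of both systems on ascending staircases are completely integrable, for all periods and parameters. If the Grassmann algebra has an even number of generators, the resulting maps are Liouville integrable in components, with rational first integrals. This remains true for vector versions with any number of even and odd fields. For the two original systems the maps are also integrable in the sense of Bogoyavlenskij, whatever the number of generators. Their spectral invariants supply at most seven eighths of the integrals that Liouville's theorem requires. The missing ones come from a normal form which decouples the odd variables and yields a general integrability criterion. The Toda system is also treated on its standard descending staircase, when the odd variables have a nontrivial multiplier.
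\end{abstract}

\section{Introduction}\label{sec:1}

Many integrable equations admit extensions in which the dependent variables do not commute. Among difference equations, the examples include supersymmetric lattices of KdV and AKNS type \cite{XLL,XL} and noncommutative lattices of nonlinear Schr\"odinger (NLS) type \cite{KRX,KR26}. Integrability here usually refers to a Lax representation or a consistency property.

Darboux transformations are a major source of such systems. From the elementary Darboux matrices of a Grassmann NLS operator, Grahovski and Mikhailov \cite{GM} derived the difference NLS system
\begin{equation}\label{eq:NLS}
x_{01}-x_{10}=-\frac{a-b}{1+xy_{11}}\,x,\qquad
y_{01}-y_{10}=\frac{a-b}{1+xy_{11}}\,y_{11},
\end{equation}
where $x=(q,\psi)$ and $y=(p,-\varkappa)^{\top}$, and the difference Toda system, whose autonomous form is
\begin{equation}\label{eq:Toda}
\begin{gathered}
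\frac{q}{q_{-1,0}}+\frac{q}{q_{1,-1}}-\frac{q_{-1,1}}{q}-\frac{q_{10}}{q}
+\psi_{-1,1}\varphi-\psi\varphi_{1,-1}=0,\\
\psi_{10}-\psi_{01}=\frac{q_{10}}{q}\,\psi,\qquad
\varphi-\varphi_{1,-1}=\frac{q_{10}}{q}\,\varphi_{10}.
\end{gathered}
\end{equation}
The fields $p,q$ are even, $\psi,\varkappa,\varphi$ are odd, and subscripts denote shifts on $\mathbb Z^2$. They gave Lax pairs for both systems, a staircase initial value problem for \eqref{eq:NLS}, and an initial-boundary value problem on finite parallelograms for \eqref{eq:Toda}.

Periodic initial data turn a lattice equation into a map \cite{PNC,Ves03}, which one expects to be Liouville integrable \cite{Ves91}. For results with commuting variables see \cite{KT,AKoP}. Over Grassmann algebras the question has, to our knowledge, been open even for the shortest period, where \eqref{eq:NLS} gives the Grassmann Adler--Yamilov map \cite{GKM}. An invariant Poisson bracket and commuting invariants of this map were found in \cite{KRthesis}, but its Liouville integrability was left undecided. Adamopoulou and Papamikos \cite{AP} found further invariants of it and of its Toda counterpart, and proved measure preservation for one and two generators. Adamopoulou, Konstantinou-Rizos and Papamikos \cite{AKP} proved Liouville integrability of the Grassmann Adler map for one generator. They asked for a definition of complete integrability over Grassmann algebras from which the integrability of all the component maps would follow.

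Here we give such a definition, prove that it has this consequence (Theorem~\ref{th:comp}), and verify it for \eqref{eq:NLS} and \eqref{eq:Toda} with any period (Theorem~\ref{th:main}). With $n$ generators and period $\ell$, the component map has dimension $2^{n+1}\ell$. For even $n$ we construct $2^n\ell$ independent rational first integrals in involution. For every $n$ we construct enough integrals and commuting symmetries for integrability in the sense of Bogoyavlenskij. The spectral invariants are not sufficient: for $n\ge3$ their components, with those of the fermion number, contain exactly $7\cdot2^{n-3}\ell$ independent functions. Liouville integrability for even $n$ extends to vectors $x,y$ of any size.

Section~\ref{sec:2} fixes the notation. In Section~\ref{sec:3} we derive the normal form and the general criterion. In Section~\ref{sec:4} we show that chains of Darboux matrices satisfy the criterion, and in Section~\ref{sec:5} we apply this to the difference systems.

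\section{Preliminaries: Grassmann algebras and canonical maps}\label{sec:2}

Let $\FF$ be a field of characteristic zero; all parameters belong to $\FF$. Let $x$ be a row and $y$ a column of independent variables, each with $d_0$ even entries followed by $d_1$ odd ones. The odd entries of $x$ and $y$ are denoted by $\psi_i$ and $\chi_i$, and $Q=\sum_i\psi_i\chi_i$ is the fermion number.

Let $\cF$ be the field of rational functions of the even variables, and $\cO$ the algebra of polynomials in the odd variables over $\cF$. The odd variables generate a nilpotent ideal $\fm$. The \emph{body} of $f\in\cO$ is its class $f^\circ\in\cF=\cO/\fm$.

We use the Poisson superbracket $\{x^\alpha,y^\beta\}=(-1)^{|\alpha|}\delta^{\alpha\beta}$. For even $f$, define the column $f_x$ and the row $f_y$ by $df=dx\,f_x+f_y\,dy$, where $d$ is an even variation. Then
\begin{equation}\label{eq:ham}
\{f,x\}=-f_y,\qquad \{f,y\}=f_x.
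\end{equation}
Below, ``commute'' refers to this bracket when applied to functions. A birational map $\Phi$ is a parity-preserving automorphism of $\cO$. It is \emph{canonical} if it preserves the bracket or, equivalently, changes $x\,dy$ by a closed form.

Now let the variables take values in the Grassmann algebra $\cG=\cG_0\oplus\cG_1$ with generators $\theta_1,\dots,\theta_n$, $n\ge1$. The coefficients of the monomials in $\theta$ are called \emph{components}. In components, $\Phi$ becomes an ordinary birational map $\Phi_n$ of dimension $2^n(d_0+d_1)$. An even $f\in\cO$ and a constant $g\in\cG_0$ define a vector field $g\{f,\cdot\}$ on the space of components. Commuting first integrals of a canonical map $\Phi$ give commuting vector fields preserved by $\Phi_n$.

Let $\int g$ be the coefficient of $\theta_1\cdots\theta_n$ in $g$. For even $n$ the pairing $\int gg'$ is nondegenerate on $\cG_0$ and on $\cG_1$. Hence $\omega_n=d\int x\,dy$ is a symplectic form, preserved by $\Phi_n$ when $\Phi$ is canonical. By \eqref{eq:ham}, the Hamiltonian vector field of $\int gf$ is $g\{f,\cdot\}$. In particular, the components of commuting even functions commute.

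For odd $n$, the map $\Phi_{n+1}$ is the cotangent lift of $\Phi_n$. Indeed, it covers $\Phi_n$, it is linear in the coefficients of $\theta_{n+1}$, and $\omega_{n+1}$ identifies these coefficients with the momenta.

A symplectic map of dimension $2p$ is \emph{Liouville integrable} if it has $p$ independent commuting rational first integrals. A map of dimension $p+p'$ is \emph{integrable in the sense of Bogoyavlenskij} (cf.\ \cite{Bog,Yag}) if it preserves $p$ commuting rational vector fields and $p'$ rational functions annihilated by them, both families being independent at a generic point.

\section{A Liouville theorem on Grassmann algebras}\label{sec:3}

We call even elements $H_1,\dots,H_{d_0},J_1,\dots,J_{d_1}\in\cO$ a \emph{complete set} if they commute with each other and with $Q$, and
\begin{itemize}
\item[(a)] the bodies $H_i^\circ$ are algebraically independent;
\item[(b)] $J_b\equiv\chi C_b\psi \pmod{\fm^4}$, where the $d_1\times d_1$ matrices $C_b$ are linearly independent and simultaneously diagonalisable over the algebraic closure $\bar\cF$ of $\cF$.
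\end{itemize}
In (b) the $\chi_i$ are arranged in a row and the $\psi_i$ in a column. A canonical map is \emph{completely integrable} if it preserves $Q$ and each member of some complete set.

\subsection{Decoupling of the odd variables}

The normal form below is an odd, algebraic counterpart of Vey's normal form \cite{Vey}. Its second step is the usual splitting argument from the super Darboux theorem \cite{Kos}. It is well known that equations with odd variables can be solved order by order once the body and a linear system have been solved \cite{Sha,HM}. Our aim is to obtain rational first integrals.

We work in $\bar\cO=\bar\cF\otimes_\cF\cO$. By Hensel's lemma, a simple root of the body of a polynomial with even coefficients lifts uniquely to an even root. Derivations, the bracket and automorphisms of $\cO$ extend to $\bar\cO$.

Let $\cH\subset\bar\cO$ be the field of algebraic functions of the $H_i$, that is, of even roots of irreducible polynomials over $\FF(H)$. Taking bodies identifies it with the algebraic closure $\cH^\circ$ of $\FF(H^\circ)$. Any element commuting with all $H_i$ commutes with $\cH$. Since the $dH_i^\circ$ span a Lagrangian subspace,
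\begin{equation}\label{eq:lagr}
f\in\bar\cF,\quad \{H_i^\circ,f\}=0\ \text{ for all }i\qquad\Longrightarrow\qquad f\in\cH^\circ .
\end{equation}

{\bf Step 1: a grading.} By (b), we can choose $t_b\in\mathbb Q$ so that the eigenvalues $c_1,\dots,c_{d_1}$ of $C=\sum t_bC_b$ give distinct sums $c\cdot m=\sum c_jm_j$ for $m\in\{0,\pm1,\pm2\}^{d_1}$. Put $D=\{\sum t_bJ_b,\cdot\}$. Then $D\bar\cF\subset\fm^2$, and \eqref{eq:ham} gives
\[
D\psi\equiv C\psi,\qquad D\chi\equiv-\chi C\pmod{\fm^2}.
\]
As $H_i$ commutes with $Q$, we have $\{H_i,\psi\}\equiv B_i\psi\pmod{\fm^2}$ for some matrix $B_i$. The derivations $\{H_i,\cdot\}$ and $D$ commute, so $\{H_i^\circ,C\}=[B_i,C]$. By \eqref{eq:lagr}, the eigenvalues of $C$ lie in $\cH^\circ$. From now on $c_j$ denotes the lift of the eigenvalue to $\cH$.

The operator $D$ is $\cH$-linear. On each quotient $\fm^p/\fm^{p+1}$ it is $\bar\cF$-linear and diagonalisable, with eigenvalues among the $c^\circ\cdot m$, $m\in\{0,\pm1\}^{d_1}$. Hence the product of the operators $D-c\cdot m$ over these $m$ is nilpotent, and
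\[
\bar\cO=\bigoplus_{m\in\{0,\pm1\}^{d_1}}\cO_m,
\]
where $\cO_m$ is the generalised eigenspace for $c\cdot m$. We call $m$ the weight. The generalised eigenspace is zero if $m\in\{0,\pm1,\pm2\}^{d_1}$ has an entry $\pm2$. The decomposition respects parity and the powers of $\fm$, and $\cO_m\subset\fm$ for $m\ne0$.

The Leibniz rule gives $\cO_m\cO_{m'}\subset\cO_{m+m'}$. For $f\in\cO_m$ and $f'\in\cO_{m'}$, write $\gamma=c\cdot m$ and $\gamma'=c\cdot m'$. Then
\[
(D-\gamma-\gamma')\{f,f'\}=\{(D-\gamma)f,f'\}+\{f,(D-\gamma')f'\}+f\{\gamma,f'\}+\{f,\gamma'\}f'.
\]
The operators $\{\gamma,\cdot\}$ and $\{\gamma',\cdot\}$ are $\cH$-linear and commute with $D$, so they preserve weights. Thus the last two terms lie in $\cO_{m+m'}$. Induction on the powers of $D-\gamma$ and $D-\gamma'$ that annihilate $f$ and $f'$ now gives
\begin{equation}\label{eq:grad}
\{\cO_m,\cO_{m'}\}\subset\cO_{m+m'}.
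\end{equation}

{\bf Step 2: canonical variables.} Let $\mathbf e_j$ be the unit vectors of $\mathbb Z^{d_1}$. Lift an eigenbasis of $\fm/\fm^2$ to odd elements $\xi_j\in\cO_{\mathbf e_j}$ and $\eta_j\in\cO_{-\mathbf e_j}$. By \eqref{eq:grad}, $\{\xi_1,\xi_1\}=\{\eta_1,\eta_1\}=0$. The body of the bracket is a nondegenerate form on $\fm/\fm^2$ which pairs only opposite weights, so $\{\xi_1,\eta_1\}\in\cO_0$ is invertible. By the Jacobi identity it commutes with $\xi_1$ and $\eta_1$. We can therefore rescale $\eta_1$ so that $\{\xi_1,\eta_1\}=-1$.

Now $-\{\eta_1,\cdot\}$ and $-\{\xi_1,\cdot\}$ are anticommuting odd derivations of square zero, dual to $\xi_1$ and $\eta_1$. Hence every element is uniquely of the form
\[
f_0+\xi_1f_1+\eta_1f_2+\xi_1\eta_1f_3,
\]
with all $f_i$ commuting with $\xi_1$ and $\eta_1$. Replace the remaining $\xi_j,\eta_j$ by their terms $f_0$. This changes neither their weights nor their classes modulo $\fm^2$. Repeating the argument for $j=2,\dots,d_1$, we obtain canonical odd pairs $\xi_j,\eta_j$, and $\bar\cO$ is the algebra of polynomials in them over their common centraliser $\cZ$.

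The $\xi_j,\eta_j$ generate $\fm$, so the body map $\cZ\to\bar\cF$ is a Poisson isomorphism. Since $\cZ$ is graded, $\cZ\subset\cO_0$. Let $z_1,\dots,z_{2d_0}\in\cZ$ be the lifts of the original even variables. Then $z,\xi,\eta$ are canonical variables. With $\nu_j=\xi_j\eta_j$ we have
\begin{equation}\label{eq:weights}
\cO_0=\cZ[\nu],\qquad \cO_{\mathbf e_j}=\cO_0\xi_j,\qquad \cO_{-\mathbf e_j}=\cO_0\eta_j,\qquad \{\nu_j,\cdot\}|_{\cO_m}=-m_j .
\end{equation}

{\bf Step 3: the integrals.} The field $\cH$ lies in $\ker D\subset\cO_0$. If $f$ commutes with the complete set, then $f\in\cO_0$ too. Thus $f=\sum_If_I\nu_I$, where $\nu_I=\prod_{j\in I}\nu_j$ and $f_I\in\cZ$. Let $p$ be the least degree in $\nu$ that occurs. The terms of degree $p$ in $\{H_i,f\}=0$ give $\{H_i^\circ,f_I^\circ\}=0$ for $|I|=p$. By \eqref{eq:lagr}, $f_I^\circ=h_I^\circ$ for some $h_I\in\cH$.

The difference $f-\sum_{|I|=p}h_I\nu_I$ again commutes with the complete set and starts in a higher degree. By induction $f\in\cH[\nu]$. In particular $J_b\in\cH[\nu]$. By (b), the $J_b$ have no constant terms and their linear parts in $\nu$ are independent. As the $\nu_j$ are nilpotent, it follows that $\cH[J]=\cH[\nu]$.

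{\bf Step 4: automorphisms.} Let $\tau$ be a canonical automorphism of $\bar\cO$ fixing $H_i$, $J_b$ and $Q$. It preserves $\cH$ and $\fm$ and commutes with $D$. Thus $\tau(\xi_j)\notin\fm^2$ is a generalised eigenvector with eigenvalue $\tau(c_j)$. Its class in $\fm/\fm^2$ lies in the span of the $\psi_i$, since $\tau$ fixes $Q$. By \eqref{eq:weights}, there are a permutation $\pi$ and invertible $u_j,v_j\in\cO_0$ such that
\begin{equation}\label{eq:auto}
\tau(c_j)=c_{\pi(j)},\qquad\tau(\xi_j)=u_j\xi_{\pi(j)},\qquad\tau(\eta_j)=v_j\eta_{\pi(j)},\qquad\tau(\nu_j)=\nu_{\pi(j)}.
\end{equation}
For the last equality, note that $\tau$ permutes the weights by $\pi$. So $\tau(\nu_j)-\nu_{\pi(j)}$ commutes with everything, and hence lies in $\cZ\cap\fm=0$. We have proved the following.

\begin{theorem}\label{th:nf}
For every complete set there are canonical variables $z,\xi,\eta\in\bar\cO$ such that the centraliser of the set is $\cH[\xi_1\eta_1,\dots,\xi_{d_1}\eta_{d_1}]=\cH[J]$. Every canonical automorphism fixing the members of the set and $Q$ acts according to \eqref{eq:auto}.
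\end{theorem}

\subsection{First integrals in components}

Let $\Phi$ be completely integrable, and first take $n\ge2$. Write $\xi\in\cG_1$ as $\theta_1\xi'+\xi''$, where $\xi'$ and $\xi''$ do not contain $\theta_1$. For invertible $\xi'$ put
\[
\sigma(\xi)=\xi''/\xi'.
\]
This has $2^{n-2}$ independent components. If $u=\theta_1u'+u''\in\cG_0$ is invertible, then $(\xi'')^2=0$ gives
\begin{equation}\label{eq:sigma}
\sigma(u\xi)=\frac{u''\xi''}{u''\xi'+u'\xi''}=\sigma(\xi).
\end{equation}
Elements of $\bar\cO$ are expanded in components by Taylor's formula, and the components of $z,\xi,\eta$ are local coordinates at a generic point. Define
\begin{equation}\label{eq:S}
S_p=\sum_j(c_j^\circ)^p\,\sigma(\xi_j),\qquad
\bar S_p=\sum_j(c_j^\circ)^p\,\sigma(\eta_j),\qquad 0\le p<d_1.
\end{equation}
Apply \eqref{eq:auto} and \eqref{eq:sigma} to the Galois group of $\bar\cF/\cF$, and then to an extension of $\Phi$. The first application shows that the components of $S_p$ and $\bar S_p$ are rational. The second shows that they are first integrals of $\Phi_n$.

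The $c_j^\circ$ are distinct functions of $H^\circ$, and $\cH[J]=\cH[\nu]$. So in computing ranks and brackets we may replace $H,J,S,\bar S$ by $H,\nu_j,\sigma(\xi_j),\sigma(\eta_j)$. By (a), the $2^{n-1}d_0$ components of $H$ are independent with respect to the components of $z$. Each of the other functions depends on a single pair $(\xi,\eta)=(\xi_j,\eta_j)$. At a generic point this pair is part of a system of generators of $\cG$. Therefore
\begin{equation}\label{eq:dims}
\dim\cG_0\xi=\dim\cG_1\xi=2^{n-2},\qquad
\dim(\cG_1\xi+\cG_1\eta)=\dim\cG_0/\cG_0\xi\eta=\delta_n,
\end{equation}
where $\delta_2=1$ and $\delta_n=3\cdot2^{n-3}$ for $n\ge3$.

The differential of $(\xi,\eta)\mapsto\xi\eta$ has image $\cG_1\xi+\cG_1\eta$, so its rank is $\delta_n$. At fixed $\xi$ its rank is $2^{n-2}$. Hence $\sigma(\xi)$ and $\xi\eta$ together have rank at least $2^{n-1}$, and the components of $H,J,S$ contain at least $2^{n-1}(d_0+d_1)$ independent functions.

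For $f=H_i$ or $J_b$, the field $g\{f,\cdot\}$ multiplies $\xi_j$ and $\eta_j$ by even elements, by \eqref{eq:grad} and \eqref{eq:weights}. It therefore annihilates $\sigma(\xi_j)$ and $\sigma(\eta_j)$, as well as $H$ and $J$. For even $n$, the components of the $\sigma(\xi_j)$ also commute with each other, because they depend only on the canonical variables $\xi_j$. So all components of $H,J,S$ are then in involution.

The fields $g\{H_i,\cdot\}$ and $g\{J_b,\cdot\}$ span the same space at a generic point as $g\{H_i,\cdot\}$ and $g\{\nu_j,\cdot\}$. The fields $g\{H_i,\cdot\}$ have rank $2^{n-1}d_0$ already in the $z$ directions. The field $g\{\nu_j,\cdot\}$ moves only the $j$-th pair, by $(-g\xi,g\eta)$, and vanishes exactly when $g\in\cG_0\xi\eta$. Thus the span has dimension $2^{n-1}d_0+\delta_nd_1$.

The common level sets of $H,J,S,\bar S$ have the same dimension. Indeed, by \eqref{eq:sigma} and \eqref{eq:dims}, a variation of $(\xi,\eta)$ preserving $\sigma(\xi)$ and $\sigma(\eta)$ has the form $(g\xi,g'\eta)$. It preserves $\xi\eta$ if and only if $g+g'=\alpha\xi+\beta\eta$ for some odd $\alpha,\beta$. Replacing $g$ by $g-\alpha\xi$ and $g'$ by $g'-\beta\eta$ leaves the variation unchanged and makes $g=-g'$.

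Finally, let $n=1$, so that $\xi_j=\theta_1\xi_j'$ and $\eta_j=\theta_1\eta_j'$. In \eqref{eq:auto} we have $u_j^\circ v_j^\circ=1$. Hence $H_i^\circ$ and $\sum_j(c_j^\circ)^p\xi_j'\eta_j'$ are $d_0+d_1$ independent rational integrals. The $d_0+d_1$ fields $\{H_i,\cdot\}$ and $\{J_b,\cdot\}$ are independent, as above. They preserve these integrals, since they scale $\xi_j$ and $\eta_j$ at opposite rates. Putting $\delta_1=1$, we arrive at the criterion.

\begin{theorem}\label{th:comp}
Let $\Phi$ be completely integrable.
\begin{itemize}
\item[(i)] For even $n$, the map $\Phi_n$ is Liouville integrable. The integrals can be chosen among the components of $H_i$, $J_b$ and $S_p$.
\item[(ii)] For every $n\ge1$, the map $\Phi_n$ is integrable in the sense of Bogoyavlenskij, with level sets of dimension $2^{n-1}d_0+\delta_nd_1$.
\item[(iii)] For $n\ge2$, the components of all elements of $\cO$ commuting with the complete set contain exactly $2^{n-1}d_0+\delta_nd_1$ independent functions.
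\end{itemize}
\end{theorem}

\subsection{Special values of parameters}

Condition (b) may fail for special values of parameters, but Liouville integrability passes to the limit. The argument is a version of Ziglin's lemma \cite{Zig}.

Call a birational map over $\FF(t)$ \emph{regular} at $t_0\in\FF$ if it has no pole along $t=t_0$ and its value $\Phi^0$ there is birational. Such maps preserve the order of vanishing in $t-t_0$, so they form a group.

Suppose that $\Phi$ is canonical and regular at $t_0$, and that $\Phi_n$ has dimension $2p$ and is Liouville integrable. Let $\mathcal E$ be the field generated over $\FF(t)$ by its $p$ integrals. Take those elements of $\mathcal E$ which have no pole along $t=t_0$. Their values at $t=t_0$ form a field $\mathcal E^0$ of commuting first integrals of $\Phi^0_n$.

Coordinates that are algebraically independent over $\mathcal E^0$ are also independent over $\mathcal E$. To see this, divide a relation over $\mathcal E$ by its coefficient of least order and put $t=t_0$. So there are at most $p$ such coordinates, and $\mathcal E^0$ contains $p$ independent functions.

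\begin{lemma}\label{le:spec}
Let $n$ be even and let $\Phi$ be canonical and regular at $t_0$. If $\Phi_n$ is Liouville integrable over $\FF(t)$, then $\Phi^0_n$ is Liouville integrable over $\FF$.
\end{lemma}

\section{Chains of Darboux matrices and their first integrals}\label{sec:4}

From now on the rows $x$ and columns $y$ have $r\ge1$ even and $s\ge0$ odd entries. Let $q=x^1$, let $e$ be the first basis column, and put $E_\varepsilon=\diag(\varepsilon,1,\dots,1)$. Consider the matrices
\begin{equation}\label{eq:MN}
M(x,y;a)=\begin{pmatrix}\lambda+a+xy&x\\ y&1\end{pmatrix},\qquad
N_\varepsilon(x,y)=\begin{pmatrix}\lambda+xy&x\\ E_\varepsilon y+e/q&E_\varepsilon\end{pmatrix},
\end{equation}
with rows and columns numbered from $0$ to $r+s$, and let $N=N_0$. For $r=s=1$, after reordering the basis, $M$ and $N$ are the two elementary Darboux matrices of \cite{GM}. The free entry $F$ of $N$ has been written as $xy$, which defines $y^1$. The vector form of $M$ appears in \cite{GKM}.

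For an invertible diagonal matrix $K=\diag(k_1,\dots,k_{r+s})$ write $\hat K=\diag(1,K)$. Both matrices $L$ in \eqref{eq:MN} satisfy
\begin{equation}\label{eq:twist}
\hat K^{-1}L(x,y)\hat K=L(xK,K^{-1}y).
\end{equation}
As in the commutative case \cite{KSS}, the Toda matrix is a limit of the NLS matrix:
\begin{equation}\label{eq:Neps}
N_\varepsilon(x,y)=\hat E_\varepsilon\,M\Big(x,\;y+\frac{e}{\varepsilon q};\;-\frac1\varepsilon\Big),\qquad\varepsilon\ne0.
\end{equation}
The substitutions in \eqref{eq:twist} and \eqref{eq:Neps} are canonical.

A \emph{chain} of length $\ell$ consists of a twist $K$ and matrices $L_1,\dots,L_\ell$, where each $L_i$ is $M(x_i,y_i;a_i)$ or $N(x_i,y_i)$. Its phase space has $d_0=\ell r$ and $d_1=\ell s$. Its monodromy matrix is
\[
T(\lambda)=\hat KL_\ell\cdots L_1 .
\]
For each odd index $\alpha>r$ put $Q_\alpha=\sum_ix_i^\alpha y_i^\alpha$, so that $Q=\sum_\alpha Q_\alpha$.

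\subsection{Involution}

We use the standard $r$-matrix argument \cite{Skl}, in a form that needs no graded tensor products. Suppose that $df=\str(\Xi\,dM)$ with an even supermatrix $\Xi=\left(\begin{smallmatrix}\Xi_{00}&\Xi_{01}\\ \Xi_{10}&\Xi_{11}\end{smallmatrix}\right)$. Then $f_x=\Xi_{00}y+\Xi_{10}$ and $f_y=\Xi_{00}x+\Xi_{01}$. Showing only the dependence of $M$ on the spectral parameter, we find from \eqref{eq:ham}
\begin{equation}\label{eq:rmat}
\{f,M(\lambda)\}=\begin{pmatrix}x\Xi_{10}-\Xi_{01}y&-f_y\\ f_x&0\end{pmatrix}
=\frac{M(\mu)\Xi M(\lambda)-M(\lambda)\Xi M(\mu)}{\lambda-\mu}.
\end{equation}
Take a chain of matrices of type $M$, and $f=\frac1p\str T(\mu)^p$. At site $i$ the matrix $\Xi$ is
\[
\Xi^{(i)}=\big(L_{i-1}\cdots L_1\,T^{p-1}\hat K\,L_\ell\cdots L_{i+1}\big)(\mu).
\]
Since $L_i(\mu)\Xi^{(i)}=\Xi^{(i+1)}L_{i+1}(\mu)$, the contributions \eqref{eq:rmat} telescope:
\[
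\{f,T(\lambda)\}=\frac{[T(\mu)^p,T(\lambda)]}{\lambda-\mu}.
\]
Hence all the supertraces $\str T(\lambda)^p$ commute.

By \eqref{eq:twist} and \eqref{eq:Neps}, the same holds if some factors are $N_\varepsilon$ with $\varepsilon\ne0$. The brackets are polynomial in $\varepsilon$, so it holds for every chain. The $Q_\alpha$ commute with each other. They also commute with the supertraces, because they generate conjugations of $T$ by constant diagonal matrices.

\subsection{Completeness}

Let $\mathcal B$ be the set of odd indices. We shall also use the following calculation for a chain with $s=0$ and all factors of type $M$, taking $\mathcal B=\{1,\dots,r\}$. When the variables $x_i^\beta,y_i^\beta$ with $\beta\in\mathcal B$ vanish, we have
\[
L_i=A_i\oplus1,\qquad T=A\oplus\diag(k_\beta)_{\beta\in\mathcal B},\qquad A=K'A_\ell\cdots A_1,
\]
where $K'$ is the remaining block of $\hat K$. Assume that
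\begin{itemize}
\item[$(*)$] the $k_\alpha$, $\alpha\in\mathcal B$, are distinct, and each $\Delta_\alpha(\lambda)=\det(k_\alpha-A(\lambda))$ is a nonzero polynomial of degree at least $\ell-1$ with simple roots.
\end{itemize}
Then $T(\lambda)$ has an eigenvalue $w_\alpha(\lambda)=k_\alpha+\cdots$, which is a power series in the variables indexed by $\mathcal B$. The series terminates if these variables are odd.

The spectral projector $P$ of $w_\alpha$ is a polynomial in $T$ with even coefficients. In the odd case this holds because $T$ is annihilated by a power of the characteristic polynomial of its body. Since $dw_\alpha=\pm\str(P\,dT)$, the differential $dw_\alpha$ is a combination of differentials of supertraces. So the values $w_\alpha(\mu)$ commute with the supertraces, with the $Q_\beta$, and with each other.

To find the quadratic part of $w_\alpha$, transport its eigenvector along the chain, with the $\alpha$-th entry equal to $1$ at the first site. To first order, its entries $u_i$ in the block of $A_i$ satisfy
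\begin{equation}\label{eq:lin}
u_{i+1}-A_i(\lambda)u_i=x_i^\alpha e_0,\qquad K'u_{\ell+1}=k_\alpha u_1,
\end{equation}
where $e_0$ is the basis vector with index $0$. At site $i$ the $\alpha$-th entry increases by $y_i^\alpha e_0^\top u_i$.

Let $\iota$ be the matrix sending a column $(v_i)_{i=1}^\ell$ to $(v_ie_0)_{i=1}^\ell$. Since $A_i(\lambda)=A_i(0)+\lambda e_0e_0^\top$, system \eqref{eq:lin} has the form $(B-\lambda\iota\iota^\top)u=\iota x^\alpha$, with $B$ independent of $\lambda$. Therefore
\begin{equation}\label{eq:w}
w_\alpha=k_\alpha+k_\alpha\sum_{i,j}y_i^\alpha G_{ij}(\lambda)x_j^\alpha+\cdots,\qquad
G(\lambda)=\iota^\top(B-\lambda\iota\iota^\top)^{-1}\iota,
\end{equation}
where the omitted terms have degree at least four.

The matrix $B-\lambda\iota\iota^\top$ is cyclic block bidiagonal, and its determinant is a nonzero constant times $\Delta_\alpha$. In particular $\deg\Delta_\alpha\le\ell$. Logarithmic differentiation and the resolvent identity give
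\begin{equation}\label{eq:res}
\tr G=-\Delta_\alpha'/\Delta_\alpha,\qquad G(\lambda)-G(\mu)=(\lambda-\mu)G(\lambda)G(\mu).
\end{equation}
At a root $\lambda_j$ of $\Delta_\alpha$, the matrix $G$ has at most a simple pole; call its residue $-\Pi_j$. Such nilpotent poles of eigenvalues also appear, as fermionic poles, in \cite{BKSZ}. Taking residues in \eqref{eq:res}, first in $\lambda$ and then in $\mu$, we obtain
\[
\tr\Pi_j=1,\qquad \Pi_jG(\mu)=G(\mu)\Pi_j=\frac{\Pi_j}{\lambda_j-\mu},\qquad \Pi_j\Pi_{j'}=\delta_{jj'}\Pi_j .
\]
So the $\Pi_j$ are $\ell$ or $\ell-1$ mutually orthogonal idempotents of rank one. In a suitable basis they span, with the identity, the algebra of all diagonal $\ell\times\ell$ matrices. The values $G(\mu)$, $\mu\in\FF$, commute with this algebra and hence belong to it. Their span contains the residues $\Pi_j$.

For odd $\alpha$ the identity matrix is supplied by $-Q_\alpha$. Thus, under $(*)$, we can choose $\ell s$ functions $J_b$ satisfying (b) among the $w_\alpha(\mu)-k_\alpha$ and the $Q_\alpha$. We now check $(*)$ and (a) in two cases.

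\medskip
{\bf Case 1:} $r=1$ and $k_2,\dots,k_{s+1}$ are distinct. The types of the factors, the $a_i$ and $k_1$ are arbitrary.

Take for $H_i$ the $\ell$ non-leading coefficients of $\str T(\lambda)$. Up to constants, their bodies are the coefficients of $\tr A$. On the subspace $q_1=\dots=q_\ell=1$, the part of $\tr A$ of highest total degree in $\lambda,y_1^1,\dots,y_\ell^1$ is $\prod_i(\lambda+y_i^1)$. The elementary symmetric functions are independent, so (a) holds.

The polynomial $\det A$ has constant coefficients, because $\det A_i$ equals $\lambda+a_i$ or $-1$. Hence the coefficients of $1,\lambda,\dots,\lambda^{\ell-1}$ in
\[
\Delta_\alpha=k_\alpha^2-k_\alpha\tr A+\det A
\]
are algebraically independent, while that of $\lambda^\ell$ is a constant, possibly zero. This gives $(*)$.

\medskip
{\bf Case 2:} all factors are of type $M$, all $k_1,\dots,k_{r+s}$ are distinct, and each polynomial $k_\alpha-\prod_i(\lambda+a_i)$ has simple roots.

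For odd $\alpha$, the polynomial $\Delta_\alpha$ has $\ell$ simple roots at $x_i=y_i=0$. Its degree is at most $\ell$, so the same holds generically. This gives $(*)$.

To check (a), discard the odd variables and apply \eqref{eq:w} with $\mathcal B=\{1,\dots,r\}$. Now each $\Delta_\alpha$ has $\ell$ simple roots. Suitable linear combinations of the $w_\alpha(\mu)-k_\alpha$ therefore begin with the $\ell r$ quadratic forms $y^\alpha\Pi_jx^\alpha$. After a linear change of variables, these are products of disjoint pairs of coordinates, so they are independent. Thus the bodies of the supertraces contain $\ell r$ independent functions, and we take the corresponding supertraces for $H_i$.

\medskip
Supertraces and eigenvalues are invariant under conjugation, so we obtain the following.

\begin{proposition}\label{pr:chain}
In Cases 1 and 2, the functions $\str T(\mu)^p$, $w_\alpha(\mu)-k_\alpha$ and $Q_\alpha$ with $\alpha>r$ commute, and their linear span contains a complete set. Every canonical map which conjugates $T(\lambda)$ and preserves the $Q_\alpha$ is completely integrable.
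\end{proposition}

For $r=s=1$, Case 1 imposes no restriction, and the integrals have a simple form. Conjugating $T$ to block diagonal form shows that $(\str T)^2-\str T^2=2w_2(\sdet T-\str T)$. Here $\sdet T$ is a polynomial in $\lambda$ with constant coefficients. So the $H_i$ are the coefficients of $\str T$, and the $J_b$ can be chosen among $Q$ and the coefficients of
\[
(w_2-k_2)(\sdet T-\str T)=\tfrac12\big((\str T)^2-\str T^2\big)+k_2(\str T-\sdet T).
\]
For $n=2$ only the linear part of $\xi_j$ survives. The additional integral $\sigma(\xi_j)$ attached to a root $\lambda_j$ is then the ratio of the two components of any nonzero entry of $\Pi_j\psi$.

\section{Integrability of the discretisations}\label{sec:5}

Place the Darboux matrices on the edges of $\mathbb Z^2$. Fix $\ell_1,\ell_2\ge1$ and require that the shift by $(\ell_1,\ell_2)$ acts as $(x,y)\mapsto(xK,K^{-1}y)$. The choice $K=1$ gives periodic solutions. One period of an ascending staircase is then a chain of length $\ell=\ell_1+\ell_2$, whose variables are the initial data.

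A translation of the staircase is a composition of moves of two kinds. The first moves the base point:
\begin{equation}\label{eq:cyc}
(L_1,\dots,L_\ell)\mapsto(L_2,\dots,L_\ell,\hat K^{-1}L_1\hat K).
\end{equation}
It is canonical, preserves the $Q_\alpha$, and replaces $T$ by $L_1TL_1^{-1}$. The second flips a corner by means of the Bianchi condition and leaves $T$ unchanged. We describe it for each system.

\medskip
{\bf Case A:} the NLS system. Comparing entries shows that the Bianchi condition has the unique solution
\begin{equation}\label{eq:flipA}
\begin{gathered}
M(x_2,y_2;b)\,M(x_1,y_1;a)=M(x_2+tx_1,y_2;a)\,M(x_1,y_1-ty_2;b),\\
t=\frac{b-a}{1+x_1y_2}.
\end{gathered}
\end{equation}
If $x$ is assigned to the initial vertex of an edge and $y$ to its final vertex, this is \eqref{eq:NLS}. The flip is birational and preserves the $Q_\alpha$. It changes $x_1dy_1+x_2dy_2$ by the closed form $-x_1y_2\,dt$, so it is canonical.

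\medskip
{\bf Case B:} the Toda system, where the vertical edges carry $N$. Substituting \eqref{eq:Neps} into \eqref{eq:flipA} gives
\begin{equation}\label{eq:flipB}
N_\varepsilon(x_2,y_2)\,M(x_1,y_1;a)=M(x_2',y_2';a)\,N_\varepsilon(x_1,y_1'),
\end{equation}
where
\begin{gather*}
x_2'=(x_2+tx_1)E_\varepsilon^{-1},\qquad y_2'=E_\varepsilon y_2+\frac e{q_2},\qquad y_1'=y_1-ty_2-\frac h{q_1}\,e,\\
\rho=\frac{q_2}{q_1},\qquad h=\frac{\rho(1+x_1y_2)-a}{1+\varepsilon\rho(1+x_1y_2)},\qquad t=-\rho(1-\varepsilon h).
\end{gather*}
The first entry of $x_2'$ equals $q_2h$, so there is no pole at $\varepsilon=0$.

The map remains birational at $\varepsilon=0$. From $y_2'$ we recover $q_2$ and all entries of $y_2$ except the first. From $x_2'$ we then recover $x_2$ and $h$, and $h$ determines $y_2^1$ and finally $y_1$. Thus \eqref{eq:flipB} is regular at $\varepsilon=0$, and its value there is canonical and preserves the $Q_\alpha$. This value solves the Bianchi condition for $M$ and $N$, from which \eqref{eq:Toda} is derived in \cite{GM}.

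\medskip
A \emph{transfer map} of a chain is any composition of \eqref{eq:cyc}, \eqref{eq:flipA}, \eqref{eq:flipB} with $\varepsilon=0$, and their inverses, which restores the sequence of types and parameters. This includes all lattice translations in Cases A and B. For $\ell=2$ and $r=s=1$ it includes the Grassmann Adler--Yamilov map of \cite{GKM}, with $K=1$, and the entwining map $\mathcal S_{a,b}$ of \cite{AP}, with $K=\diag(b,1)$. In Cases 1 and 2, all transfer maps are completely integrable by Proposition~\ref{pr:chain}.

Now take a transfer map of an arbitrary chain. Replace each $N$ by $N_\varepsilon$, and regard $\varepsilon,k_1,\dots,k_{r+s}$ as independent indeterminates. The same sequence of moves defines a canonical map over $\FF(\varepsilon,k_1,\dots,k_{r+s})$. By \eqref{eq:twist} and \eqref{eq:Neps}, a canonical substitution preserving the $Q_\alpha$ turns the chain into one of type $M$ with twist $KE_\varepsilon^m$, where $m$ is the number of factors $N$.

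The entries of this twist are distinct and transcendental over $\FF(\varepsilon)$, so Case 2 applies. By Theorem~\ref{th:comp}, the map is Liouville integrable in components for even $n$. All moves are regular at $\varepsilon=0$ and at every nonzero value of each $k_\alpha$. Applying Lemma~\ref{le:spec} to one indeterminate at a time, we get the same conclusion for the original map.

\medskip
{\bf Case C:} the Toda system \eqref{eq:Toda} on the descending staircase used in \cite{GM}. Let $j$ count shifts by $(1,-1)$, and let a tilde and an underline denote the shifts by $(1,0)$ and $(-1,0)$. With $\rho_j=\tilde q_j/q_j$, the system reads
\begin{gather}
\underline\rho_j-\rho_j+\frac{q_j}{q_{j+1}}-\frac{q_{j-1}}{q_j}+\psi_{j-1}\varphi_j-\psi_j\varphi_{j+1}=0,\label{eq:T1}\\
\tilde\psi_j-\tilde\psi_{j-1}=\rho_j\psi_j,\qquad\varphi_j-\varphi_{j+1}=\rho_j\tilde\varphi_j.\label{eq:T2}
\end{gather}
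We impose
\[
q_{j+\ell}=k_1q_j,\qquad\psi_{j+\ell}=k_2\psi_j,\qquad\varphi_{j+\ell}=k_2^{-1}\varphi_j,\qquad k_2\ne1.
\]
For example, $q$ may be periodic and the odd fields antiperiodic. The value $k_2=1$ is excluded because it forces the constraint $\sum_j\rho_j\psi_j=0$.

As initial data take $q,\psi$ on the lower level of the staircase and $\tilde q,\tilde\varphi$ on the upper one. Since $k_2\ne1$, the first equation in \eqref{eq:T2} determines $\tilde\psi$ uniquely. Then \eqref{eq:T1} gives $q$ on the next level, and the second equation in \eqref{eq:T2} gives $\varphi$ there. The backward step is the same, with the roles of $\psi$ and $\varphi$ exchanged. So the evolution is birational, and its body is the usual staircase evolution of the Toda lattice.

Introduce the variables
\[
X_j=\Big(-\frac1{q_j},\ \frac{\psi_j}{q_j}\Big),\qquad Y_j=(\tilde q_j,\ \tilde q_j\tilde\varphi_j)^\top .
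\]
Using \eqref{eq:T2}, we find
\begin{align*}
\underline X_j\,d\underline Y_j&=\big((\psi_j-\psi_{j-1})\varphi_j-\underline\rho_j\big)\,d\log q_j+(\psi_j-\psi_{j-1})\,d\varphi_j,\\
dX_j\,Y_j&=\big(\rho_j-\psi_j(\varphi_j-\varphi_{j+1})\big)\,d\log q_j+d\psi_j\,(\varphi_j-\varphi_{j+1}).
\end{align*}
Summing over a period and using \eqref{eq:T1} gives
\[
\sum_j\big(\underline X_j\,d\underline Y_j+dX_j\,Y_j\big)=d\sum_j\Big(\frac{q_j}{q_{j+1}}+\psi_j(\varphi_j-\varphi_{j+1})\Big).
\]
Thus the evolution is canonical in the variables $X,Y$. It preserves their fermion number, since $\sum_j\psi_j(\varphi_j-\varphi_{j+1})=\sum_j(\psi_j-\psi_{j-1})\varphi_j$.

In the present notation, the Lax representation of \cite{GM} is $\tilde N_jM_j=\tilde M_{j-1}N_j$, with
\[
M_j=\begin{pmatrix}\lambda+F_j+\rho_j&q_j&\psi_j\\ 1/q_{j+1}&1&0\\ -\varphi_{j+1}&0&1\end{pmatrix},\qquad
N_j=\begin{pmatrix}\lambda+F_j&q_j&\psi_j\\ 1/q_j&0&0\\ -\varphi_j&0&1\end{pmatrix},
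\]
and $F_j=a-\rho_j+q_j/q_{j+1}-\psi_j\varphi_{j+1}$. It implies that the evolution conjugates $\hat KM_\ell N_\ell^{-1}\cdots M_1N_1^{-1}$ by $\tilde M_0$. Multiplying by $N_j$ on the right, one checks that
\[
M_jN_j^{-1}=\begin{pmatrix}1&\tilde q_j&0\\ 1/q_j&-(\lambda+a+X_jY_j)&-\psi_j/q_j\\ 0&\tilde q_j\tilde\varphi_j&1\end{pmatrix}.
\]
After the first two basis vectors are exchanged, this is $\diag(-1,1,1)\,M(X_j,Y_j;a)$. By \eqref{eq:twist}, moving the diagonal factors to the left only changes the signs of some pairs $(X_j,Y_j)$. Up to a constant factor, the monodromy is therefore that of a chain with $r=s=1$, and Proposition~\ref{pr:chain} applies.

\medskip
Combining the three cases with Theorem~\ref{th:comp}, and recalling that $\Phi_{n+1}$ is the cotangent lift of $\Phi_n$ for odd $n$, we obtain the main result.

\begin{theorem}\label{th:main}
Let $\Phi$ be a transfer map of a chain with any length $\ell$, any $r\ge1$ and $s\ge0$, any parameters and any invertible diagonal twist. Alternatively, let $\Phi$ be the Toda evolution of Case C, where $r=s=1$.
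\begin{itemize}
\item[(i)] For every even $n$, the map $\Phi_n$ is Liouville integrable: it is symplectic and has $2^{n-1}\ell(r+s)$ independent rational first integrals in involution. For every odd $n$, its cotangent lift is Liouville integrable.
\item[(ii)] In Cases 1 and 2, and in particular whenever $r=s=1$, the map $\Phi$ is completely integrable, and $\Phi_n$ is integrable in the sense of Bogoyavlenskij for every $n\ge1$.
\item[(iii)] For $r=s=1$ and $n\ge3$, the map $\Phi_n$, of dimension $2^{n+1}\ell$, has at least $9\cdot2^{n-3}\ell$ independent rational first integrals. The components of the $\str T(\lambda)^p$ and $Q$ contain exactly $7\cdot2^{n-3}\ell$ independent functions. For $n=2$ these two numbers are $5\ell$ and $3\ell$.
\end{itemize}
\end{theorem}

\section{Conclusions}

We have shown that the Grassmann difference NLS and Toda systems of \cite{GM} give completely integrable maps on ascending staircases of any period. The Toda system has, in addition, a birational and completely integrable quasi-periodic initial value problem on its standard staircase, provided the odd multiplier differs from one.

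The proof separates the odd variables into modes $\xi_j,\eta_j$ which the dynamics only rescales. The spectrum of the monodromy matrix involves these modes only through the products $\xi_j\eta_j$. The subspaces $\cG_0\xi_j$ and $\cG_0\eta_j$ are conserved as well, and they give the additional integrals \eqref{eq:S}. Theorem~\ref{th:comp} does not use a Lax pair, and it provides a definition of the kind requested in \cite{AKP}.

For odd $n$ we do not claim that $\Phi_n$ itself preserves a symplectic form. For vector chains outside Cases 1 and 2, the integrals are obtained by a limit and are not given in closed form.

Natural next steps are: 1) to express the modes and the solutions in theta functions; 2) to treat the constrained Toda problem with $k_2=1$; 3) to apply the criterion to the derivative NLS maps of \cite{GKM}; 4) to extend it to orthosymplectic reductions, which have no fermion number.

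\end{document}
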